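\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\defect}{def}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dm}{\,dm}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\title{Stability of approximate group actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Becker and Chapman that discrete
amenable groups are uniformly flexibly stable in permutations, with linear
rate. The exact action is obtained from a shift action by identifying nearby
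points, and its size is bounded by a packing argument. The same proof gives
the probabilistic version of the theorem, and it lowers the constants from
$2039$ and $1218$ to $24$ and $12$.
\end{abstract}

\maketitle

\section{Introduction}

A stability problem in the sense of Ulam \cite{Ulam} asks whether a map between
groups that nearly respects multiplication must lie near one that respects it
exactly. For maps from an amenable group to a unitary group, Kazhdan
\cite{Kazhdan} proved this in the operator norm. Gowers and Hatami \cite{GH},
for finite groups, and De Chiffre, Ozawa and Thom \cite{DOT}, for amenable
groups, proved it in the normalized Hilbert--Schmidt norm, at the cost of a
small increase in dimension.

This paper is about maps to symmetric groups. Write $[n]=\{1,\dotsc,n\}$. For
$n\leq N$, the \emph{normalized Hamming distance} between $\sigma\in\Sym(n)$
and $\tau\in\Sym(N)$ is
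\[
d^{H}(\sigma,\tau)=d^{H}(\tau,\sigma)
=1-\frac{1}{N}\left|\{x\in[n]\mid\sigma(x)=\tau(x)\}\right|,
\]
so each of the $N-n$ additional points counts as a disagreement. Given a group
$\Gamma$ and functions $f\colon\Gamma\to\Sym(n)$ and $h\colon\Gamma\to\Sym(N)$,
put
\[
\defect_{\infty}(f)=\sup_{t,\gamma\in\Gamma}d^{H}\bigl(f(t\gamma),f(t)f(\gamma)\bigr),
\qquad
d_{\infty}(h,f)=\sup_{\gamma\in\Gamma}d^{H}\bigl(h(\gamma),f(\gamma)\bigr).
\]

For finite $\Gamma$, Glebsky and Rivera \cite{GR} found a homomorphism near
$f$, with a bound that depends on $\Gamma$. Kun and Thom \cite[Section 4]{KT}
asked for a bound independent of $\Gamma$, allowing $N$ to be slightly larger
than $n$. The answer holds for all amenable groups.

\begin{thm*}[Becker and Chapman 2020, {\cite[Theorem 1.2]{BC}}]
Every function $f$ from a discrete amenable group $\Gamma$ to $\Sym(n)$
satisfies $d_{\infty}(h,f)\leq2039\defect_{\infty}(f)$ for some homomorphism
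$h\colon\Gamma\to\Sym(N)$ with $n\leq N\leq(1+1218\defect_{\infty}(f))n$.
\end{thm*}

Additional points are needed already for $\Gamma=\ZZ$ \cite[Theorem 1.1]{BC}.
The theorem has recently been applied to centralizers of sofic approximations
\cite{AT}, and it is an ingredient in Thom's proof that $\SL_{r}(\ZZ)$,
$r\geq6$, is pointwise flexibly stable \cite{Thom}. The only earlier proof that
we know of is the original one. We give a much shorter proof, which uses
nothing beyond the definition of amenability and also improves the constants.

\begin{thm}[Uniform flexible stability]\label{thm:uniform}
For every discrete amenable group $\Gamma$ and every function
$f\colon\Gamma\to\Sym(n)$, some homomorphism $h\colon\Gamma\to\Sym(N)$
satisfies
\[
d_{\infty}(h,f)\leq24\defect_{\infty}(f)
\qquad\text{and}\qquad
n\leq N\leq\bigl(1+12\defect_{\infty}(f)\bigr)n.
\]
\end{thm}

\subsection{Probabilistic stability}

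Let $m$ be a right-invariant finitely additive probability measure on
$\Gamma$. Replacing suprema by averages, put
\[
\defect_{1}(f)=\int\!\!\int d^{H}\bigl(f(t\gamma),f(t)f(\gamma)\bigr)\dm(t)\dm(\gamma),
\qquad
d_{1}(h,f)=\int d^{H}\bigl(h(\gamma),f(\gamma)\bigr)\dm(\gamma).
\]
The homomorphism that we construct for Theorem \ref{thm:uniform} also proves
the following.

\begin{thm}[Probabilistic flexible stability]\label{thm:mean}
For every such pair $(\Gamma,m)$ and every function $f\colon\Gamma\to\Sym(n)$,
some homomorphism $h\colon\Gamma\to\Sym(N)$ satisfies
\[
d_{1}(h,f)\leq24\defect_{1}(f)
\qquad\text{and}\qquad
n\leq N\leq\bigl(1+12\defect_{1}(f)\bigr)n.
\]
\end{thm}

In \cite[Theorem 1.6]{BC} this is proved with the constants $2913$ and $1740$,
for measures that are also left invariant and inverse invariant.

\subsection{The idea of the proof and its relation to earlier work}

We view $x\in[n]$ as the function $t\mapsto f(t)x$. This places $[n]$ in the
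space of all functions $\Gamma\to[n]$, on which $\Gamma$ acts exactly, by
shifts. Call a function good if its shifts are close to $[n]$ on average. Two
good functions are either close together or far apart, so the good functions
fall into clusters, and $\Gamma$ permutes the clusters. Up to adding fixed
points, this action is $h$. There cannot be many more than $n$ clusters,
because a point of $[n]$ is close to at most one of them.

Several of these ideas have appeared before. The embedding is the permutation
analogue of the dilation behind the proof of the Gowers--Hatami theorem in
\cite{DOT}; see \cite[Section 1]{dlS} for an explicit form. Kun and Thom
\cite[Section 4]{KT} use a gap in Hamming distances to form clusters of almost
automorphisms of a graph, the gap there being a consequence of expansion. Our
distances encode the majority votes of \cite[Definition 2.8]{BC}, which go
back to \cite{BLR}. Discarding the points that behave badly on average is also
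a step in \cite{BC}, and the choice of an auxiliary group element in our
Lemma \ref{lem:gap} has a counterpart in \cite[Lemma 2.14]{BC}.

The proof in \cite{BC} works inside $[n]$. It first modifies $f$ to respect
inverses. It then prunes a labelled graph three times, proves that what remains
is a groupoid, completes each component to a coset space, and estimates the
indices of the stabilizers. The new point here is to define goodness by an
invariant condition on the whole shift space. The group law then holds from
the start, and the missing points are already present. Thus there is no need
to modify $f$, or to construct and complete a partial action, and a single
packing inequality controls $N$. Section \ref{sec:proof} contains the entire
proof.

\section{Stability of amenable groups}\label{sec:proof}

\subsection{Preliminaries on invariant measures}

Amenability of a discrete group $\Gamma$ means that there is a finitely
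additive probability measure $m$, defined on all subsets of $\Gamma$, such that
$m(A\gamma)=m(A)$ for all $A\subset\Gamma$ and $\gamma\in\Gamma$. (Inversion
turns a left-invariant measure into a right-invariant one.) Integration against
$m$ is a positive linear functional on the bounded functions
$\varphi\colon\Gamma\to\mathbb{R}$, with $\int\mathbf{1}_{A}\dm=m(A)$ and
$\int\varphi(t\gamma)\dm(t)=\int\varphi(t)\dm(t)$. We shall interchange
integrals only with finite sums.

\subsection{The setup for Theorems \ref{thm:uniform} and \ref{thm:mean}}

Fix $\Gamma$, $m$ and $f\colon\Gamma\to\Sym(n)$. Write
\[
\delta(\gamma)=\int d^{H}\bigl(f(t\gamma),f(t)f(\gamma)\bigr)\dm(t),
\qquad
\delta_{1}=\int\delta(\gamma)\dm(\gamma)=\defect_{1}(f).
\]

\begin{prop}\label{prop:main}
There are $N\geq n$ and a homomorphism $h\colon\Gamma\to\Sym(N)$ such that:
\begin{enumerate}
\item $N-n\leq12\delta_{1}n$.
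\item $\left|\{x\in[n]\mid h(\gamma)x\neq f(\gamma)x\}\right|
\leq6\bigl(\delta_{1}+\delta(\gamma)\bigr)n$ for every $\gamma\in\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:uniform} and \ref{thm:mean}]
Adding (i) and (ii) and dividing by $N\geq n$ gives
\[
d^{H}\bigl(h(\gamma),f(\gamma)\bigr)\leq18\delta_{1}+6\delta(\gamma)
\qquad\forall\gamma\in\Gamma.
\]
Together with (i), this implies Theorem \ref{thm:uniform}, because $\delta_{1}$
and $\delta(\gamma)$ are at most $\defect_{\infty}(f)$. It implies
Theorem \ref{thm:mean} by integration over $\gamma$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

\subsubsection{The shift space}

Let $M$ be the set of all functions $p\colon\Gamma\to[n]$, with the
pseudometric and the left $\Gamma$-action given by
\[
d(p,q)=m\bigl(\{t\in\Gamma\mid p(t)\neq q(t)\}\bigr),
\qquad
(\gamma p)(t)=p(t\gamma).
\]
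The action preserves $d$, since $m$ is right invariant. Identify $x\in[n]$ with
the function $t\mapsto f(t)x$, and let $X\subset M$ be the resulting copy of
$[n]$. Each $f(t)$ is injective, so distinct points of $X$ are at distance $1$.

For $x\in X$, the shift $\gamma x\in M$ is the function $t\mapsto f(t\gamma)x$,
while the point $f(\gamma)x\in X$ is the function $t\mapsto f(t)f(\gamma)x$.
Hence
\begin{equation}\label{eq:defect}
\sum_{x\in X}d\bigl(\gamma x,f(\gamma)x\bigr)=\delta(\gamma)n.
\end{equation}
For $p\in M$, write $d(p,X)=\min_{x\in X}d(p,x)$ and define
\[
e(p)=\int d(\gamma p,X)\dm(\gamma).
\]
The function $e$ is $\Gamma$-invariant, again by right invariance, and
$e(q)\leq e(p)+d(p,q)$ by the triangle inequality. Since $f(\gamma)x\in X$,
integrating \eqref{eq:defect} gives
\begin{equation}\label{eq:average}
\sum_{x\in X}e(x)\leq\delta_{1}n.
\end{equation}

\subsubsection{Construction of the action}

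Call $p\in M$ \emph{good} if $e(p)<1/6$. The set $G$ of good points is
$\Gamma$-invariant.

\begin{lem}\label{lem:gap}
If $p,q\in G$, then $d(p,q)<1/3$ or $d(p,q)>2/3$.
\end{lem}

\begin{proof}
Since $e(p)+e(q)<1/3$, there are $\gamma\in\Gamma$ and $x,y\in X$ with
$d(\gamma p,x)+d(\gamma q,y)<1/3$. Thus $d(p,q)=d(\gamma p,\gamma q)$ differs
by less than $1/3$ from $d(x,y)$, which is $0$ or $1$.
\end{proof}

By the lemma and the triangle inequality, $d(p,q)<1/3$ is an equivalence
relation on $G$. Call its classes \emph{clusters}. The group $\Gamma$ preserves
$G$ and $d$, so it acts on the set of clusters. Let $h$ be the action of
$\Gamma$ on
\[
Y=\{\text{clusters}\}\sqcup(X\setminus G)
\]
that extends this action by fixing every point of $X\setminus G$. A cluster
contains at most one point of $X$. Identifying each good point of $X$ with its
cluster, we see that $Y$ consists of a copy of $X=[n]$ and of the clusters
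disjoint from $X$. We call the latter \emph{new}.

\subsubsection{Proof of Proposition \ref{prop:main}(i)}

Take any finite number $k$ of new clusters. Let $P$ consist of one point from
each of them, together with the points of $X\cap G$. For every
$\gamma\in\Gamma$, the points of $\gamma P$ are pairwise more than $2/3$ apart,
by Lemma \ref{lem:gap}. So each $x\in X$ is within distance $1/3$ of at most
one of them, and therefore
\[
\sum_{p\in P}\bigl(1-3d(\gamma p,X)\bigr)\leq n,
\]
as at most $n$ terms are positive and no term exceeds $1$. Integrating over
$\gamma$, we get
\[
n\;\geq\;\sum_{p\in P}\bigl(1-3e(p)\bigr)
\;\geq\;\frac{k}{2}+\sum_{x\in X}\bigl(1-6e(x)\bigr)
\;\geq\;\frac{k}{2}+n-6\delta_{1}n.
\]
The middle inequality holds because $1-3e>1/2$ at the $k$ chosen points,
$1-3e\geq1-6e$ on $X\cap G$, and $0\geq1-6e$ on $X\setminus G$. The last one is
\eqref{eq:average}. Hence $k\leq12\delta_{1}n$. Thus $Y$ is finite, and
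$N=|Y|$ satisfies (i). Numbering the new clusters $n+1,\dotsc,N$ makes $h$ a
homomorphism $\Gamma\to\Sym(N)$.

\subsubsection{Proof of Proposition \ref{prop:main}(ii)}

Fix $\gamma\in\Gamma$. By \eqref{eq:defect}, \eqref{eq:average} and Markov's
inequality, all but at most $6(\delta_{1}+\delta(\gamma))n$ points $x\in X$
satisfy
\[
e(x)+d\bigl(\gamma x,f(\gamma)x\bigr)<1/6.
\]
Such a point $x$ is good, and so is $f(\gamma)x$, because $e(\gamma x)=e(x)$
and hence
\[
e\bigl(f(\gamma)x\bigr)\leq e(\gamma x)+d\bigl(\gamma x,f(\gamma)x\bigr)<1/6.
\]
The good points $\gamma x$ and $f(\gamma)x$ are less than $1/6$ apart, so they
lie in the same cluster. This says that $h(\gamma)x=f(\gamma)x$, and completes
the proof. \qed

\begin{rem*}[Recovering a deleted point]
New clusters can be seen in the example of \cite[Section 4]{BC}. Let
$g\colon\Gamma\to\Sym(n+1)$ be a transitive action, and let
$f(\gamma)\in\Sym(n)$ agree with $g(\gamma)$ at every $x\in[n]$ for which
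$g(\gamma)x\in[n]$. For $y\in[n+1]$ define $p_{y}\in M$ by
$p_{y}(t)=\min\{g(t)y,n\}$. Then $\gamma p_{y}=p_{g(\gamma)y}$. Each set
$\{t\mid g(t)y=n+1\}$ has measure $\frac{1}{n+1}$, so
$d(p_{x},x)\leq\frac{1}{n+1}$ and $d(p_{n+1},x)\geq1-\frac{2}{n+1}$ for
$x\in X$, and $e(p_{n+1})\leq\frac{2}{n+1}$. For $n\geq12$, the deleted point
therefore returns as the new cluster of $p_{n+1}$.
\end{rem*}

\end{document}
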